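\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional Schr\"odinger equations]
{A short construction of semi-classical solutions for fractional Schr\"odinger equations with vanishing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the equation
$$
\e^{2s}(-\Delta)^su+Vu=|u|^{p-2}u,\quad x\in\R^N,
$$
with $N>2s$ and $2+2s/(N-2s)<p<2N/(N-2s)$. We give a short proof of the theorem of An, Peng and Xie that positive solutions concentrate at a positive local minimum of $V\in C(\R^N;[0,\infty))$ as $\e\to0$. No condition on $V$ at infinity is needed. The solution is obtained by maximizing a truncated functional on the unit ball of the energy space, and the truncation is removed by comparison with a Riesz potential.
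\end{abstract}

\maketitle

\section{Introduction and main result}

Let $s\in(0,1)$, $N>2s$ and $2^*_s=2N/(N-2s)$. We look for positive solutions of
\begin{equation}\label{eq:main}
\e^{2s}(-\Delta)^su+Vu=|u|^{p-2}u,\quad x\in\R^N,
\end{equation}
for small $\e>0$. They are the profiles of standing waves in Laskin's fractional quantum mechanics \cite{La}, and one expects them to concentrate as $\e\to0$.

For $s=1$, del Pino and Felmer \cite{dPF} found solutions concentrating at a local minimum of $V$ by modifying the nonlinearity away from the potential well. Yin and Zhang \cite{YZ} and Moroz and Van Schaftingen \cite{MVS} extended this method to rapidly decaying and compactly supported potentials.

For $0<s<1$, the case $\inf V>0$ was treated by Alves and Miyagaki \cite{AM}. An, Peng and Xie \cite{APX} allowed $V$ to vanish at infinity, assuming $p>2+2s/(N-2s)$ and
\begin{equation}\label{eq:V2}
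\liminf_{|x|\to\infty}V(x)|x|^{2s}>0 .
\end{equation}
An, Duan and Peng \cite{ADP} removed \eqref{eq:V2} by means of the fractional Hardy inequality. Deng, Peng and Yang \cite{DPY} determined how the admissible range of $p$ depends on the decay of $V$. The last three papers share one scheme. It consists of a mountain pass argument, a Liouville theorem for a half-space problem, a lower bound for the energy that requires long nonlocal cut-off estimates, and the construction of supersolutions by estimating $(-\Delta)^s$ on explicit functions. The proof given here needs none of these four steps.

We normalize $(-\Delta)^s$ to have symbol $|\xi|^{2s}$; another normalization only multiplies $\e$ by a constant. Its bilinear form is
$$
\D(u,v)=\frac{c_{N,s}}2\iint_{\R^{2N}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad [u]^2=\D(u,u).
$$
We work with the spaces
$$
\dot H^s=\{u\in L^{2^*_s}(\R^N):[u]<\infty\},\quad H^s=\dot H^s\cap L^2(\R^N),\quad H^s_{V,\e}=\dot H^s\cap L^2(\R^N,V\,dx),
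$$
and solutions are understood in the weak sense. The only hypothesis on $V\in C(\R^N;[0,\infty))$ is the following.

\medskip
$(V)$ For some bounded open set $\Lambda$, we have $\displaystyle 0<V_0:=\inf_\Lambda V<\inf_{\partial\Lambda}V$.
\medskip

\noindent After a translation, $0\in\Lambda$.

\begin{theorem}\label{th:main}
Let $s\in(0,1)$, $N>2s$, $p\in(2+2s/(N-2s),2^*_s)$, and let $V\in C(\R^N;[0,\infty))$ satisfy $(V)$. For all small $\e>0$, equation \eqref{eq:main} has a continuous positive solution $u_\e\in H^s_{V,\e}$ which attains its maximum. If $x_\e$ is any maximum point of $u_\e$, then
\begin{itemize}
\item[(i)] $\lim_{\e\to0}V(x_\e)=V_0$;
\item[(ii)] $\liminf_{\e\to0}\dist(x_\e,\R^N\setminus\Lambda)>0$;
\item[(iii)] $\liminf_{\e\to0}\|u_\e\|_{L^\infty(B_{\e\rho}(x_\e))}>0$ for every $\rho>0$;
\item[(iv)] there is a constant $C$, independent of $\e$, such that
$$
u_\e(x)\le C\Big(1+\frac{|x-x_\e|}{\e}\Big)^{2s-N}\quad\text{for all }x\in\R^N.
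$$
In particular, $\|u_\e\|_{L^\infty(\R^N\setminus B_{\e R}(x_\e))}\to0$ as $R\to\infty$ and $\e\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{th:main} contains \cite[Theorem 1.1]{APX}, and uses neither \eqref{eq:V2} nor smoothness of $\partial\Lambda$. Existence and concentration without \eqref{eq:V2} are already in \cite{ADP,DPY}, where (iv) is stated with an exponent slightly below $N-2s$. What is new here is the proof. We do not treat the smaller values of $p$ that \cite{DPY} reaches for slowly decaying potentials.

The inequality $V_0>0$ is not displayed in the hypothesis of the arXiv version of \cite{APX}. It is used in the proof there, which takes a neighbourhood $U$ of $\overline\Lambda$ with $\inf_UV>0$, and it is explicit in \cite{ADP,DPY}. The conclusion is false without it; see Remark \ref{re:zero}.
\end{remark}

\begin{remark}
The proof rests on three observations.

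First, since the equation is homogeneous, a Lagrange multiplier can be scaled away at the end. The modified nonlinearity therefore needs no superlinear structure, and we may cap it everywhere by a bounded integrable function. Existence then reduces to maximizing a weakly continuous functional on a ball.

Second, a nonzero weak limit of translates of the maximizers must carry their entire norm. This locates the peak and excludes a second one without any cut-off function.

Third, the maximizer lies below the Riesz potential of the positive part of its own fractional Laplacian. This one inequality gives both the uniform bound and the decay.

Several of these devices have precedents for $s=1$. Modifying the nonlinearity outside $\Lambda$ is the idea of \cite{dPF}, and a cap by a fixed decaying function is part of the penalization in \cite{YZ}. Byeon and Wang \cite{BW} used a penalized constrained problem and rescaled the multiplier. The second observation is a form of Lions' concentration-compactness argument \cite{Li}, and the third is an inequality of Kato type.
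\end{remark}

Section 2 solves the truncated problem. Section 3 shows that its solutions concentrate, and Section 4 shows that they solve \eqref{eq:main}. Throughout, $|\cdot|_q$ is the norm of $L^q(\R^N)$, integrals without a domain are over $\R^N$, and $c,C$ are positive constants independent of $\e$.

\section{The truncated problem}

We use the following standard linear facts. For (a) see \cite{DPV}, for (b) see \cite[Chapter V]{St}, and (c) is contained in \cite[Theorem 1.1(a)]{RS}.

\begin{proposition}\label{pr:tools}
\begin{itemize}
\item[(a)] $\dot H^s$ is a Hilbert space under $\D$, we have $|u|_{2^*_s}\le C[u]$, and the embedding $\dot H^s\subset L^1_{\rm loc}$ is compact. Every nonnegative $u\in H^s$ is a limit in $H^s$ of nonnegative functions in $C_c^\infty$.
\item[(b)] Let $I(y)=c'_{N,s}|y|^{2s-N}$ be the Riesz kernel. If $F\in L^1\cap L^\infty$, then $I*F\in\dot H^s\cap L^\infty$ and $\D(I*F,\varphi)=\int F\varphi$ for all $\varphi\in\dot H^s$.
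\item[(c)] If $u\in\dot H^s\cap L^\infty$ and $(-\Delta)^su=F$ weakly in $B_1(z)$ with $F$ bounded, then
$$
\|u\|_{C^{0,s}(B_{1/2}(z))}\le C\big(|u|_\infty+\|F\|_{L^\infty(B_1(z))}\big).
$$
\end{itemize}
\end{proposition}

The definition of $\D$ also gives $[\,|u|\,]\le[u]$, $[u_+]\le[u]$ and
\begin{equation}\label{eq:plus}
[u_+]^2\le\D(u,u_+)\quad\text{for }u\in\dot H^s.
\end{equation}

\subsection{The truncated functional}

We use the variable $y=x/\e$. Put $V_\e(y)=V(\e y)$ and $\Lambda_\e=\e^{-1}\Lambda$. Let $E_\e$ be the Hilbert space $\dot H^s\cap L^2(\R^N,V_\e\,dy)$, with
$$
\langle v,\varphi\rangle_\e=\D(v,\varphi)+\int V_\e v\varphi,\qquad \|v\|_\e^2=\langle v,v\rangle_\e .
$$
The lower bound on $p$ says exactly that $p-1>N/(N-2s)$. So we can fix $\mu$ with
\begin{equation}\label{eq:mu}
\mu<N-2s\qquad\text{and}\qquad \nu:=\mu(p-1)>N .
\end{equation}
Define
$$
h_\e(y)=\begin{cases}\e^{-1},&y\in\Lambda_\e,\\ |y|^{-\mu},&y\notin\Lambda_\e,\end{cases}
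\qquad
g_\e(y,t)=\min\{t_+,h_\e(y)\}^{p-1},
$$
and
$$
G_\e(y,t)=\int_0^tg_\e(y,\tau)\,d\tau,\qquad \Phi_\e(v)=\int G_\e(y,v(y))\,dy .
$$
Since $\nu>N$ and $|y|\ge c/\e$ outside $\Lambda_\e$, we have $h_\e^{p-1}\in L^1\cap L^\infty$. For the same reasons, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:tail}
\sup_{\|v\|_\e\le1}\int_{\R^N\setminus\Lambda_\e}h_\e^{p-1}|v|\to0\quad\text{as }\e\to0 .
\end{equation}

\begin{lemma}\label{le:max}
The maximum of $\Phi_\e$ on the closed unit ball of $E_\e$ is attained at some $v_\e\ge0$. Set $f_\e=g_\e(\cdot,v_\e)$ and $\beta_\e=\int f_\e v_\e$. Then $\|v_\e\|_\e=1$, $\beta_\e\ge\Phi_\e(v_\e)>0$, and
\begin{equation}\label{eq:EL}
\langle v_\e,\varphi\rangle_\e=\beta_\e^{-1}\int f_\e\varphi\quad\text{for all }\varphi\in E_\e .
\end{equation}
\end{lemma}

\begin{proof}
If $v_n\rightharpoonup v$ in $E_\e$, then $(v_n)$ is bounded in $L^{2^*_s}$ and $v_n\to v$ in $L^1_{\rm loc}$. As $h_\e^{p-1}\in L^1\cap L^\infty$, it follows that
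$$
|\Phi_\e(v_n)-\Phi_\e(v)|\le\int h_\e^{p-1}|v_n-v|\to0 .
$$
Hence the maximum is attained, and it is clearly positive. Passing to the positive part, we may take $v_\e\ge0$. Since $g_\e$ is nondecreasing in $t$, we have $\beta_\e\ge\Phi_\e(v_\e)$.

Let $\|\varphi\|_\e\le1$. Differentiating $\Phi_\e(v_\e+t(\varphi-v_\e))$ at $t=0^+$, by dominated convergence, gives $\int f_\e\varphi\le\int f_\e v_\e=\beta_\e$. Thus the linear functional $\varphi\mapsto\int f_\e\varphi$ has norm $\beta_\e>0$ and attains it at $v_\e$. The equality case of the Cauchy--Schwarz inequality yields $\|v_\e\|_\e=1$ and \eqref{eq:EL}.
\end{proof}

\begin{lemma}\label{le:riesz}
The function $v_\e$ is bounded, continuous and positive, and
\begin{equation}\label{eq:riesz}
v_\e\le I*F_\e,\qquad\text{where }F_\e:=\big(\beta_\e^{-1}f_\e-V_\e v_\e\big)_+ .
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le F_\e\le\beta_\e^{-1}h_\e^{p-1}\in L^1\cap L^\infty$. The function $\varphi=(v_\e-I*F_\e)_+\in\dot H^s$ lies between $0$ and $v_\e$, so it belongs to $E_\e$. By \eqref{eq:plus}, \eqref{eq:EL} and Proposition \ref{pr:tools}(b),
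$$
[\varphi]^2\le\D(v_\e-I*F_\e,\varphi)=\int\big(\beta_\e^{-1}f_\e-V_\e v_\e-F_\e\big)\varphi\le0 .
$$
This proves \eqref{eq:riesz}. So $v_\e$ is bounded, and it is continuous by Proposition \ref{pr:tools}(c).

Positivity is the usual strong maximum principle, whose proof we recall. Suppose $v_\e(z)=0$. Choose a nonzero $\psi\in C_c^\infty(\{v_\e>0\})$ with $0\le\psi\le v_\e$, and a ball $B$ centred at $z$ whose closure misses the support of $\psi$. Then $\sup_B(-\Delta)^s\psi<0$. Hence there is a small $\eta\in C_c^\infty(B)$ with $\eta(z)>0$ such that $w=\psi+\eta$ satisfies $(-\Delta)^sw+V_\e w\le0$ in $B$. The function $\varphi=(w-v_\e)_+$ vanishes outside $B$, so \eqref{eq:plus} and \eqref{eq:EL} give $\|\varphi\|_\e^2\le\langle w-v_\e,\varphi\rangle_\e\le0$. Therefore $v_\e(z)\ge w(z)>0$, a contradiction.
\end{proof}

\section{Concentration of the maximizers}

From now on $\e$ is small, and $y_\e$ is any maximum point of $v_\e$ on $\overline{\Lambda_\e}$.

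\subsection{The limiting constant}

For $a>0$, let
$$
Q_a(w)=[w]^2+a|w|_2^2,\qquad \Sc(a)=\sup_{w\in H^s\setminus\{0\}}\frac{|w|_p^p}{Q_a(w)^{p/2}} .
$$
This is finite because $H^s\subset L^p$. We do not need to know that it is attained. Replacing $w$ by $w(a^{1/(2s)}\,\cdot)$ shows that
$$
\Sc(a)=a^{-\frac{2N-p(N-2s)}{4s}}\,\Sc(1).
$$
Since $p<2^*_s$, the function $\Sc$ is strictly decreasing.

\begin{lemma}\label{le:bounds}
We have
$$
c\le v_\e(y_\e)\le|v_\e|_\infty\le C\qquad\text{and}\qquad \Sc(V_0)-o(1)\le\beta_\e\le C .
$$
\end{lemma}

\begin{proof}
By $(V)$ there is $x_0\in\Lambda$ with $V(x_0)=V_0$. Let $0\le\varphi\in C_c^\infty$ satisfy $Q_{V_0}(\varphi)<1$. For small $\e$, the translate $\varphi(\cdot-x_0/\e)$ is supported in $\Lambda_\e$, is bounded by $\e^{-1}$, and lies in the unit ball of $E_\e$. Hence $p\,\Phi_\e(v_\e)\ge|\varphi|_p^p$. Taking the supremum over $\varphi$, we get
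\begin{equation}\label{eq:level}
\liminf_{\e\to0}\,p\,\Phi_\e(v_\e)\ge\Sc(V_0).
\end{equation}
In particular, $\beta_\e\ge c$.

Let $L=|v_\e|_\infty\in(0,\infty)$ and $p'=p/(p-1)$. From $f_\e\le v_\e^{p-1}$ we obtain $|f_\e|_\infty\le L^{p-1}$ and $|f_\e|_{p'}^{p'}\le\int f_\e v_\e=\beta_\e$. By \eqref{eq:riesz}, $v_\e\le\beta_\e^{-1}I*f_\e$. We split the kernel at a radius $r>0$ and apply H\"older's inequality to the outer part, which is in $L^p$ because $p(N-2s)>N$. This gives
$$
L\le C\beta_\e^{-1}r^{2s}L^{p-1}+C\beta_\e^{-1/p}\,r^{2s-N+N/p}.
$$
With $r=L^{-p/N}$ and $\beta_\e\ge c$, it becomes $L\le CL^{p-1-2sp/N}$. The exponent is less than $1$ because $p<2^*_s$. Hence $L\le C$.

It follows that $v_\e\le\e^{-1}$ for small $\e$, and so $f_\e v_\e=pG_\e(\cdot,v_\e)=v_\e^p$ in $\Lambda_\e$. Outside $\Lambda_\e$, both $f_\e v_\e$ and $G_\e(\cdot,v_\e)$ lie between $0$ and $h_\e^{p-1}v_\e$. By \eqref{eq:tail},
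$$
\beta_\e=\int_{\Lambda_\e}v_\e^p+o(1)=p\,\Phi_\e(v_\e)+o(1).
$$
Together with \eqref{eq:level}, this gives $\beta_\e\ge\Sc(V_0)-o(1)$. Finally, $V_0\int_{\Lambda_\e}v_\e^2\le\|v_\e\|_\e^2=1$, so
$$
\beta_\e\le V_0^{-1}v_\e(y_\e)^{p-2}+o(1).
$$
This proves both $\beta_\e\le C$ and $v_\e(y_\e)\ge c$.
\end{proof}

Since $(-\Delta)^sv_\e=\beta_\e^{-1}f_\e-V_\e v_\e$ and $V$ is locally bounded, Lemma \ref{le:bounds} and Proposition \ref{pr:tools}(c) give
\begin{equation}\label{eq:holder}
\|v_\e\|_{C^{0,s}(B_{1/2}(z))}\le C\quad\text{whenever }\dist(z,\Lambda_\e)\le\e^{-1}.
\end{equation}

\begin{proposition}\label{pr:compact}
Every sequence $\e_n\to0$ has a subsequence along which $V(\e_ny_{\e_n})\to V_0$ and the functions $w_n=v_{\e_n}(\cdot+y_{\e_n})$ converge strongly in $L^{2^*_s}(\R^N)$.
\end{proposition}

\begin{proof}
Write $V_n=V_{\e_n}(\cdot+y_{\e_n})$, so that $[w_n]^2+\int V_nw_n^2=1$. By Lemma \ref{le:bounds} and \eqref{eq:holder}, we may pass to a subsequence along which
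\begin{itemize}
\item $\e_ny_{\e_n}\to x_*\in\overline\Lambda$, so that $V_n\to a:=V(x_*)\ge V_0$ locally uniformly;
\item $\beta_{\e_n}\to\beta\ge\Sc(V_0)$;
\item $w_n\to w$ weakly in $\dot H^s$ and locally uniformly, with $w\ge0$ and $w(0)>0$.
\end{itemize}
Weak lower semicontinuity and Fatou's lemma give $w\in H^s$ and $0<Q_a(w)\le1$.

We let $n\to\infty$ in \eqref{eq:EL}, translated by $y_{\e_n}$, and use $f_\e\le v_\e^{p-1}$. The result is
$$
\beta\Big(\D(w,\varphi)+a\int w\varphi\Big)\le\int w^{p-1}\varphi\quad\text{for all }0\le\varphi\in C_c^\infty .
$$
By density we may take $\varphi=w$. Therefore
$$
\Sc(V_0)\,Q_a(w)\le\beta\,Q_a(w)\le|w|_p^p\le\Sc(a)\,Q_a(w)^{p/2}.
$$
Since $\Sc$ is strictly decreasing and $p>2$, this forces $a=V_0$ and $Q_a(w)=1$. Using Fatou's lemma again,
$$
\limsup_{n\to\infty}\,[w_n]^2=1-\liminf_{n\to\infty}\int V_nw_n^2\le1-a|w|_2^2=[w]^2 .
$$
So $w_n\to w$ strongly in $\dot H^s$, and hence in $L^{2^*_s}$.
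\end{proof}

\begin{lemma}\label{le:conc}
We have $V(\e y_\e)\to V_0$ and $\dist(\e y_\e,\R^N\setminus\Lambda)\ge c$. Moreover, there is $R>0$ such that, for all small $\e$,
\begin{equation}\label{eq:absorb}
v_\e^{p-2}\le\beta_\e V_0\quad\text{in }\Lambda_\e\setminus B_R(y_\e).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{pr:compact}. The second follows from the first, because $V>V_0$ on $\partial\Lambda$.

If no $R$ satisfies \eqref{eq:absorb}, there are $\e_n\to0$ and $z_n\in\Lambda_{\e_n}$ with $|z_n-y_{\e_n}|\to\infty$ and $v_{\e_n}(z_n)\ge c$. By \eqref{eq:holder}, the integral of $w_n^{2^*_s}$ over $B_1(z_n-y_{\e_n})$ is then bounded below by a positive constant. These balls escape to infinity, so no subsequence of $(w_n)$ converges in $L^{2^*_s}$. This contradicts Proposition \ref{pr:compact}.
\end{proof}

\section{Return to the original equation}

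It remains to check that $v_\e\le h_\e$ outside $\Lambda_\e$. For $y\notin\Lambda_\e$, both $|y|$ and $|y-y_\e|$ are at least $c/\e$, by Lemma \ref{le:conc}, and they differ by at most $|y_\e|\le C/\e$. Thus
\begin{equation}\label{eq:compare}
c|y|\le1+|y-y_\e|\le C|y|\quad\text{for }y\notin\Lambda_\e .
\end{equation}

\begin{proposition}\label{pr:decay}
We have $v_\e(y)\le C(1+|y-y_\e|)^{2s-N}$ for all $y\in\R^N$.
\end{proposition}

\begin{proof}
The function $F_\e$ in \eqref{eq:riesz} is at most $C$ on $B_R(y_\e)$, by Lemma \ref{le:bounds}. It vanishes on $\Lambda_\e\setminus B_R(y_\e)$, by \eqref{eq:absorb}. It is at most $C|y|^{-\nu}$ outside $\Lambda_\e$, by the definition of $g_\e$. In view of \eqref{eq:compare},
$$
F_\e\le Ck(\cdot-y_\e)\quad\text{in }\R^N,\qquad\text{where }k(z)=(1+|z|)^{-\nu}.
$$
As $\nu>N$, we have $k\in L^1\cap L^\infty$, so $I*k$ is bounded. For $|y|\ge1$, we integrate separately over $|z-y|\ge|y|/2$ and $|z-y|<|y|/2$, and find
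$$
(I*k)(y)\le C|y|^{2s-N}|k|_1+C|y|^{2s-\nu}\le C|y|^{2s-N}.
$$
The claim now follows from \eqref{eq:riesz}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $y\notin\Lambda_\e$. By Proposition \ref{pr:decay}, \eqref{eq:compare} and \eqref{eq:mu},
\begin{equation}\label{eq:outside}
v_\e(y)\le C|y|^{2s-N}\le C\e^{N-2s-\mu}|y|^{-\mu}\le h_\e(y)
\end{equation}
for small $\e$. In $\Lambda_\e$ we have $v_\e\le C\le h_\e$. Hence $f_\e=v_\e^{p-1}$ everywhere, and \eqref{eq:EL} reads
$$
(-\Delta)^sv_\e+V_\e v_\e=\beta_\e^{-1}v_\e^{p-1}.
$$
Consequently
$$
u_\e(x)=\beta_\e^{-1/(p-2)}\,v_\e(x/\e)
$$
is a continuous positive solution of \eqref{eq:main} in $H^s_{V,\e}$.

By \eqref{eq:outside}, $v_\e=o(1)$ uniformly outside $\Lambda_\e$, whereas $v_\e(y_\e)\ge c$. So $u_\e$ attains its maximum, and its maximum points are exactly the points $x_\e=\e y_\e$, where $y_\e$ maximizes $v_\e$ on $\overline{\Lambda_\e}$. Recall that $y_\e$ was an arbitrary such point and that $c\le\beta_\e\le C$. Statements (i) and (ii) now follow from Lemma \ref{le:conc}, (iii) from Lemma \ref{le:bounds}, and (iv) from Proposition \ref{pr:decay}. \qed

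\begin{remark}\label{re:zero}
If $V_0=0$, no family of positive solutions satisfies (i)--(iii). Indeed, for such a family we would have $L_\e=u_\e(x_\e)\ge c$, $x_\e\in\Lambda$ and $V(x_\e)\to0$. The functions
$$
w_\e(y)=L_\e^{-1}u_\e\big(x_\e+\e L_\e^{-(p-2)/(2s)}y\big)
$$
satisfy $0<w_\e\le w_\e(0)=1$ and $(-\Delta)^sw_\e+W_\e w_\e=w_\e^{p-1}$, where $W_\e\to0$ locally uniformly. By Proposition \ref{pr:tools}(c), a subsequence converges locally uniformly to a bounded solution $w\ge0$ of $(-\Delta)^sw=w^{p-1}$ with $w(0)=1$. This solution is smooth by the usual bootstrap. But for $2<p<2^*_s$, the only bounded nonnegative $C^{1,1}_{\rm loc}$ solution of this equation in $\R^N$ is zero \cite[Theorem 4]{CLL}. This remark is not used in the proof of Theorem \ref{th:main}.
\end{remark}

\end{document}
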